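\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{A short proof of Bloom's bounds for sets with control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bloom showed that $L^3$ control of a finite subset of an abelian group forces small additive energy, a large sumset, and a large difference set. We derive all three of his bounds from one weighted Cauchy--Schwarz inequality, with no dyadic pigeonholing and no iteration. The three deductions are independent of one another, and the one for the difference set raises the exponent to $44/73$.
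\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite non-empty subset of an abelian group $G$. Every function on $G$ in this note is non-negative and finitely supported. Our subject is the following parameter, which grew out of work of Shkredov \cite{Sh13,Sh15} and was named by Bloom \cite{Bl25}.

\begin{definition}[Control]
The control of $A$ is the least $\kappa$ such that every finite $S\subseteq G$ satisfies
\[\sum_{x\in G}\abs{A\cap(x-S)}^3\leq \kappa\abs{A}^2\abs{S}^2.\]
\end{definition}

One always has $\abs{A}^{-1}\leq\kappa\leq 1$, and a small value of $\kappa$ indicates a lack of additive structure. Let $E(A)$ be the additive energy, the number of solutions in $A$ to $a_1+a_2=a_3+a_4$. The case $S=A$ and the Cauchy--Schwarz inequality give
\[E(A)\leq\kappa^{1/2}\abs{A}^3\qquad\text{and}\qquad\abs{A\pm A}\geq\kappa^{-1/2}\abs{A}.\]
The main theorem of \cite{Bl25} improves on the exponent $1/2$ in all three estimates. We give a short, self-contained proof of it, in the following stronger form.

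\begin{theorem}\label{th-main}
Let $A$ have control $\kappa$, and put $L=\log(e/\kappa)$. Then
\[E(A)\ll L^2\kappa^{27/50}\abs{A}^3,\]
\[\abs{A+A}\gg L^{-2}\kappa^{-11/19}\abs{A},\]
and
\[\abs{A-A}\gg L^{-2}\kappa^{-44/73}\abs{A}.\]
\end{theorem}

The exponents in \cite[Theorem 1]{Bl25} are $27/50-\epsilon$, $11/19-\epsilon$, and $2506/4175-\epsilon$. Since $L^2\ll_\epsilon\kappa^{-\epsilon}$, and $44/73\approx0.6027$ exceeds $2506/4175\approx0.6002$, that theorem follows in full. The best previous exponent that we know for $\abs{A-A}$ is $149/248\approx0.6008$, due to Zhi \cite{Zh26}. For $\abs{A+A}$, longer arguments now give exponents larger than $11/19$, and we do not recover these. Section~\ref{sec-control} has the history.

\subsection{Comparison with the original proof}

We keep the central idea of \cite{Bl25}, which is to use a Cauchy--Schwarz argument of Schoen and Shkredov \cite{ScSh11} twice. The first use reduces the problem to an $L^{3/2}$ norm, and the second improves on H\"older's bound for that norm. Bloom works with level sets of convolutions. This takes six lemmas \cite[Lemmas 9--14]{Bl25} and many dyadic decompositions, and much of the effort goes into making the chosen sets compatible with each other.

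Here the Cauchy--Schwarz argument is carried out once, with arbitrary weights (Lemma~\ref{lem-key}). Three choices of weights then replace the technical parts of the original proof.
\begin{enumerate}
\item For $\abs{A+A}$, the function produced by the lemma is tested against itself. This replaces the repeated extraction of subsets in \cite[Lemma 10]{Bl25}.
\item For $\abs{A-A}$, each difference is weighted by the reciprocal of its number of representations. The energy bound is then no longer needed as an input, and the exponent improves.
\item For $E(A)$, the representation function and its square serve as weights, on a single extremal subset of $A$. This replaces the two level sets, the chain of nested subsets, and the parameter $k\asymp1/\epsilon$ in \cite[Lemmas 12 and 14]{Bl25}.
\end{enumerate}

\subsection{Applications}

Bloom \cite[Section 3]{Bl25} applies his theorem to convex sets, the sum-product problem, and the Balog--Szemer\'edi--Gowers theorem. Theorem~\ref{th-main} can be substituted in each of those deductions, and we do not repeat them. Several of the applications have since been taken further by methods specific to them; see \cite{CDW26,JiSh26,Zh26,Zh26b}.

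Section~\ref{sec-control} turns control into a bound for a convolution operator, Section~\ref{sec-key} proves the weighted inequality, and Section~\ref{sec-apps} deduces Theorem~\ref{th-main}.

\subsection{Notation and conventions}

The constants implied by $\ll$ and $\gg$ are absolute unless a subscript says otherwise, and $\abs{S}$ is the cardinality of $S$. As in \cite{JiSh26}, we scale the counting measure so that $A$ has measure $1$:
\[\int f=\int f(x)\,dx=\frac{1}{\abs{A}}\sum_{x\in G}f(x).\]
All norms and inner products use this measure, as do the convolutions
\[f\ast h(x)=\int f(x-y)h(y)\,dy\qquad\text{and}\qquad f\circ h(x)=\int f(x+y)h(y)\,dy.\]
Powers of functions are pointwise. We use the identities
\[\ip{f\ast h}{k}=\ip{f}{k\circ h}\qquad\text{and}\qquad\norm{f\ast h}_2^2=\ip{f\circ f}{h\circ h},\]
and the following cases of H\"older's inequality:
\begin{equation}\label{eq-holder}
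\norm{f}_{3/2}^2\leq\norm{f}_1\norm{f}_3\qquad\text{and}\qquad\norm{f}_2^2\leq\norm{f}_{3/2}\norm{f}_3\leq\norm{f}_1^{1/2}\norm{f}_3^{3/2}.
\end{equation}

\section{Control}\label{sec-control}

\subsection{Earlier work}

Before \cite{Bl25}, the best exponents were $7/13$ for $E(A)$, by Shkredov \cite{Sh13}, $11/19$ for $\abs{A+A}$, by Rudnev and Stevens \cite{RuSt22}, and $3/5$ for $\abs{A-A}$, by Schoen and Shkredov \cite{ScSh11}. All three were stated for convex sets, whose control is $\abs{A}^{-1}$ up to logarithms. Shkredov's proof uses eigenvalues, and Olmezov \cite{Ol21} found an elementary version.

After \cite{Bl25}, Cushman \cite{Cu25} obtained $17/29$ for sums and $3/5+1/3440$ for differences, again for convex sets. Zhang, Wang, and Zeng \cite{ZWZ26} proved the first of these for real sets in terms of control. Zhi \cite{Zh26} obtained $17/29$ and $149/248$ in any abelian group, without logarithmic losses, and Jia and Shen \cite{JiSh26} raised the sumset exponent to about $0.5876$. The proofs in \cite{JiSh26,Zh26} refine $A$ by an iteration with a stopping rule, and Zhi's bound for differences adds to this a level set analysis like Bloom's. For the energy exponent $27/50$ we know of no proof other than the original one.

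\subsection{From sets to functions}

For the rest of the paper $A$ has control $\kappa$, and
\[\lambda=4\kappa^{1/3}\log(e/\kappa).\]
We also fix a non-empty subset $B\subseteq A$ and write
\[r=1_B\circ1_B\qquad\text{and}\qquad m=\norm{r}_{3/2}.\]
Only the energy bound needs the freedom to take $B\neq A$. The function $r$ is even, $\norm{r}_1\leq1$, and $\ip{r\ast f}{h}=\ip{1_B\ast f}{1_B\ast h}$ for all $f$ and $h$.

Control enters the proof only through the next lemma. It is a version of \cite[Lemma 2]{Bl25} with no error term; see \cite[Lemma 2.3]{Zh26} for related estimates.

\begin{lemma}\label{lem-op}
For every $f$, both $\norm{f\ast1_B}_3$ and $\norm{f\circ1_B}_3$ are at most $\lambda\norm{f}_{3/2}$. In particular,
\begin{equation}\label{eq-r}
\norm{r}_3\leq\lambda\qquad\text{and}\qquad\norm{r\ast f}_3\leq\lambda\norm{1_B\ast f}_{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
By reflection, monotonicity, and scaling, it is enough to bound $\norm{1_A\ast f}_3$ when $\norm{f}_{3/2}=1$. If $S$ has measure $\beta$, then $1_A\ast1_S$ has integral $\beta$ and is bounded by $\min(1,\beta)$. Together with the definition of control, this gives
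\[\norm{1_A\ast1_S}_3\leq\min(\beta^{1/3},\kappa^{1/3}\beta^{2/3},\beta).\]
Now $f=\int_0^\infty1_{\{f>t\}}\,dt$, and $\{f>t\}$ has measure at most $t^{-3/2}$. By Minkowski's inequality,
\[\norm{1_A\ast f}_3\leq\int_0^\infty\min(t^{-1/2},\kappa^{1/3}t^{-1},t^{-3/2})\,dt=\kappa^{1/3}\bigl(4+\tfrac43\log(1/\kappa)\bigr)\leq\lambda,\]
where the integral is evaluated by splitting at $t=\kappa^{\pm2/3}$. For \eqref{eq-r}, note that $\norm{1_B}_{3/2}\leq1$ and $r\ast f=(1_B\ast f)\circ1_B$.
\end{proof}

\section{A weighted Cauchy--Schwarz inequality}\label{sec-key}

Let
\[c(u,v)=\int1_B(x)1_B(x+u)1_B(x+v)1_B(x+u+v)\,dx\]
be the normalised number of parallelograms in $B$ with sides $u$ and $v$. Integrating out either side gives
\begin{equation}\label{eq-marg}
\int c(u,v)\,dv=r(u)^2\qquad\text{and}\qquad\int c(u,v)\,du=r(v)^2.
\end{equation}
For indicator functions, parts (a) and (b) below are the argument of Schoen and Shkredov \cite{ScSh11}, which builds on an observation of Katz and Koester \cite{KaKo10}. The pointwise form appears, for indicator functions, in the proof of \cite[Lemma 3.1]{Zh26}, and weighted estimates of a similar kind underlie the eigenvalue method of \cite{Sh13}.

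\begin{lemma}\label{lem-key}
Given $f$ and $\psi$, put $a_y(x)=1_B(x)\psi(x+y)$, and define
\[g(u)=\int f(y)\,(a_y\circ a_y)(u)\,dy\qquad\text{and}\qquad\Gamma(u)=\int c(u,v)\,(f\circ f)(v)\,dv.\]
\begin{enumerate}
\item[(a)] We have $g^2\leq\Gamma\cdot(\psi^2\circ\psi^2)$ pointwise.
\item[(b)] For every $k$,
\[\ip{g}{k}^2\leq\ip{f\circ f}{r^2}\ip{\psi^2\circ\psi^2}{k^2}.\]
\item[(c)] Suppose that $\psi=(1_B\ast h)^{1/2}$, where $h$ vanishes wherever $f$ does. Then $\psi^2\circ\psi^2=r\ast(h\circ h)$ and, reading $0/0$ as $0$,
\[\norm{1_B\ast h}_{3/2}^3\leq\norm{h^2/f}_1\norm{g}_1.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_u=B\cap(B-u)$, so that $c(u,v)=1_{B_u}\circ1_{B_u}(v)$ and $\Gamma(u)=\norm{f\ast1_{B_u}}_2^2$. Substituting $w=x+y$, we have
\begin{align*}
g(u)&=\iint f(y)1_{B_u}(x)\psi(x+y)\psi(x+y+u)\,dx\,dy\\
&=\int(f\ast1_{B_u})(w)\,\psi(w)\psi(w+u)\,dw,
\end{align*}
so (a) is the Cauchy--Schwarz inequality in $w$. By \eqref{eq-marg} we have $\int\Gamma=\ip{f\circ f}{r^2}$, so (b) follows from (a) by Cauchy--Schwarz in $u$. The identity in (c) holds because convolution is commutative. Finally,
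\[\norm{1_B\ast h}_{3/2}^{3/2}=\ip{1_B\ast h}{\psi}=\int h(y)\norm{a_y}_1\,dy\qquad\text{and}\qquad\norm{g}_1=\int f(y)\norm{a_y}_1^2\,dy,\]
so the inequality in (c) is Cauchy--Schwarz in $y$.
\end{proof}

\section{Applications of the inequality}\label{sec-apps}

\subsection{A bound for $\abs{A+A}$}

The sumset needs only one use of Lemma~\ref{lem-key}. As in \cite{RuSt22}, we work with the popular sums.

\begin{lemma}\label{lem-sum}
If $\abs{A+A}=K\abs{A}$ then $K^{19}\gg\lambda^{-33}$.
\end{lemma}

\begin{proof}
Take $B=A$, and let $P=\{x:1_A\ast1_A(x)\geq1/(2K)\}$. This set has measure at most $K$, and $\ip{1_A\ast1_A}{1_P}\geq1/2$. Apply Lemma~\ref{lem-key} with $f=1_A$ and $\psi=1_P$. Then $\int_A\norm{a_y}_1\,dy\geq1/2$, and hence $\int_A\norm{a_y}_1^2\,dy\geq1/4$. Each $a_y\ast a_z$ is supported on $A+A$, so by Cauchy--Schwarz
\begin{equation}\label{eq-sumlow}
\norm{g}_2^2=\int_A\int_A\norm{a_y\ast a_z}_2^2\,dy\,dz\geq\frac1K\int_A\int_A\norm{a_y}_1^2\norm{a_z}_1^2\,dy\,dz\geq\frac{1}{16K}.
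\end{equation}

Since $a_y\leq1_A$ we have $g\leq r$, and so $\norm{g^2}_{3/2}\leq\lambda^2$. By \eqref{eq-holder} and Lemma~\ref{lem-op}, it follows that $\norm{1_A\ast g^2}_{3/2}\leq\lambda^{3/2}\norm{g}_2$. Now use Lemma~\ref{lem-key}(b) with $k=g$, then $1_P\leq2K\,1_A\ast1_A$, and then H\"older's inequality and Lemma~\ref{lem-op}:
\begin{align*}
\norm{g}_2^4\leq\lambda^3\ip{1_P}{1_P\ast g^2}&\leq2K\lambda^3\ip{1_P\circ1_A}{1_A\ast g^2}\\
&\leq2K\lambda^3\cdot\lambda K^{2/3}\cdot\lambda^{3/2}\norm{g}_2.
\end{align*}
With \eqref{eq-sumlow} this gives $K^{-3/2}\ll\lambda^{11/2}K^{5/3}$, which is the claim.
\end{proof}

\subsection{A bound for $\abs{A-A}$}

From here on no popular set is needed. Its role is taken by $m=\norm{r}_{3/2}$, a device that goes back to Li \cite{Li11}.

\begin{lemma}\label{lem-diff}
If $\abs{A-A}=K\abs{A}$ then $K^{73}\geq\lambda^{-132}$.
\end{lemma}

\begin{proof}
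Take $B=A$, and put $D=A-A$ and $M=\norm{1_A\ast r}_{3/2}$. The support of $r$ is $D$, and the function $g$ of Lemma~\ref{lem-key} always vanishes outside $D$. Parts (b) and (c) of that lemma, with $f=h=1_{-A}$ and $k=1_D$, therefore give
\begin{equation}\label{eq-d1}
m^6\leq\lambda^3\ip{r\ast r}{1_D}=\lambda^3\ip{1_A\ast r}{1_A\ast1_D}\leq\lambda^4K^{2/3}M.
\end{equation}

To bound $M$, apply the lemma again with $f=h=r$. By (c), (a), and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-d2}
M^6\leq\norm{g}_1^2\leq\ip{r\ast r\ast r}{r}\int_D\frac{\Gamma}{r}.
\end{equation}
The first factor on the right equals $\norm{r\ast r}_2^2$, which is at most $(\lambda M)^{3/2}$ by \eqref{eq-holder} and \eqref{eq-r}. For the second, Cauchy--Schwarz with the weight $c(u,v)$ and the two identities in \eqref{eq-marg} give
\[\int_D\frac{\Gamma}{r}=\int_D\int\frac{r\ast r(v)}{r(u)}\,c(u,v)\,dv\,du\leq K^{1/2}\norm{r\cdot(r\ast r)}_2\leq K^{1/2}\norm{r}_3\norm{r\ast r}_6.\]
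As $r\ast r=(1_A\ast r)\circ1_A$ and $A$ has measure $1$, we have $(r\ast r)^2\leq(1_A\ast r)^2\circ1_A$ pointwise. Two uses of Lemma~\ref{lem-op} now yield
\[\norm{r\ast r}_6^2\leq\lambda\norm{1_A\ast r}_3^2\leq\lambda^3m^2.\]
Thus \eqref{eq-d2} becomes $M^6\leq(\lambda M)^{3/2}K^{1/2}\lambda^{5/2}m$, that is,
\[M^9\leq\lambda^8Km^2.\]
Inserting this into the ninth power of \eqref{eq-d1} gives $m^{52}\leq\lambda^{44}K^7$. The lemma follows, since $1=\ip{r}{1_D}\leq mK^{1/3}$.
\end{proof}

\subsection{A bound for $E(A)$}

For the energy we use the test function $k=r$ in place of $1_D$, so we need a lower bound for $\ip{g}{r}$ in terms of $\norm{g}_1$. It comes from the positive definiteness of $r$, as in \cite{Sh13}, after the standard step of passing to a subset of large minimum degree.

\begin{lemma}\label{lem-energy}
If $E(A)=\tau\abs{A}^3$ then $\tau^{50}\ll\lambda^{81}$.
\end{lemma}

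\begin{proof}
Choose $B\subseteq A$ to maximise $E(B)-\frac12\tau\abs{A}^2\abs{B}$. Comparison with $A$ shows that $E(B)\geq E(A)/2$, so
\[\tau/2\leq\norm{r}_2^2=\norm{1_B\ast1_B}_2^2\leq\tau.\]
Comparison with $B\setminus\{x\}$ shows that each $x\in B$ occurs in at least $\frac12\tau\abs{A}^2$ solutions in $B$ to $b_1+b_2=b_3+b_4$. By symmetry, at least a quarter of these have $b_1=x$. In other words, $(1_B\ast1_B)\circ1_B\geq\tau/8$ on $B$. Hence, for every function $a$ supported on $B$,
\[\tfrac18\tau\norm{a}_1\leq\ip{a\ast1_B}{1_B\ast1_B}\leq\tau^{1/2}\norm{a\ast1_B}_2=\tau^{1/2}\ip{a\circ a}{r}^{1/2}.\]
Taking $a=a_y$, squaring, and integrating against $f(y)$, we see that $\ip{g}{r}\geq\tau\norm{g}_1/64$ in Lemma~\ref{lem-key}. Parts (b) and (c) of that lemma therefore give
\begin{equation}\label{eq-e}
\tau^2\norm{1_B\ast h}_{3/2}^6\ll\norm{h^2/f}_1^2\,\ip{f\circ f}{r^2}\,\ip{r\ast(h\circ h)}{r^2}
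\end{equation}
whenever $h$ vanishes wherever $f$ does.

Put $N=\norm{1_B\ast r^2}_{3/2}$. By H\"older's inequality and Lemma~\ref{lem-op},
\[\ip{r\ast r}{r^2}=\ip{1_B\ast r}{1_B\ast r^2}\leq\lambda mN.\]
Thus \eqref{eq-e} with $f=h=1_{-B}$ gives $\tau^2m^6\ll\lambda^3\cdot\lambda mN$, that is,
\begin{equation}\label{eq-e1}
\tau^2m^5\ll\lambda^4N.
\end{equation}

To bound $N$, take $f=r$ and $h=r^2$ in \eqref{eq-e}. Since $\norm{h^2/f}_1=\norm{r}_3^3\leq\lambda^3$, we obtain
\[\tau^2N^6\ll\lambda^6\cdot\lambda mN\cdot\ip{r\ast r^2}{r^2\ast r^2}.\]
By Cauchy--Schwarz, $(r^2\ast r^2)^2\leq(r\ast r^2)(r^3\ast r^2)$ pointwise. A further use of Cauchy--Schwarz, followed by \eqref{eq-r}, gives
\[\ip{r\ast r^2}{r^2\ast r^2}\leq\norm{r\ast r^2}_3^{3/2}\norm{r^3\ast r^2}_1^{1/2}\leq(\lambda N)^{3/2}(\lambda^3\tau)^{1/2}.\]
The last two displays combine to give
\[\tau^3N^7\ll\lambda^{20}m^2.\]
Inserting this into the seventh power of \eqref{eq-e1} gives $\tau^{17}m^{33}\ll\lambda^{48}$. The lemma follows, since $\tau/2\leq\norm{r}_2^2\leq\lambda m$ by \eqref{eq-holder} and \eqref{eq-r}.
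\end{proof}

\subsection{Deduction of Theorem~\ref{th-main}}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Lemmas~\ref{lem-energy}, \ref{lem-sum}, and \ref{lem-diff} state that
\[E(A)\ll\lambda^{81/50}\abs{A}^3,\qquad\abs{A+A}\gg\lambda^{-33/19}\abs{A},\qquad\abs{A-A}\geq\lambda^{-132/73}\abs{A}.\]
Substitute $\lambda=4\kappa^{1/3}L$, and note that $L\geq1$ and that $81/50$, $33/19$, and $132/73$ are all less than $2$.
\end{proof}

\end{document}
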